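\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\par\bigskip}
\newcommand{\done}{\hfill$\square$}

\begin{document}

\begin{center}
{\bf\large THE AUTOMORPHIC ORBIT PROBLEM FOR}

{\bf\large POLYNOMIAL AND FREE ASSOCIATIVE ALGEBRAS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\renewcommand{\thefootnote}{}\footnotetext{{\it 2020 Mathematics Subject Classification:} Primary 14R10, 16S10, secondary 16W20, 14G15.}}

\begin{quotation}\small\noindent{\sc Abstract.}
We prove that an endomorphism of a polynomial algebra or a free associative algebra of finite rank, over any field, is an automorphism if it maps the automorphic orbit of some nonconstant element into itself. This settles a conjecture of Gong and Yu, previously known in rank 2. It also answers, over every field, the question of van den Essen and Shpilrain on endomorphisms that take coordinates to coordinates. The proof adapts Shpilrain's blocking argument for free groups. The place of a forbidden subword is taken by a forbidden number of zeros over a finite field.
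\end{quotation}

\sect{1. Introduction}

Let $K$ be a field, $P_n=K[x_1,\dots,x_n]$ the polynomial algebra, and $A_n=K\langle x_1,\dots,x_n\rangle$ the free associative algebra. Write $O(u)$ for the orbit of an element $u$ under the group of all $K$-automorphisms. The elements of $O(x_1)$ are the {\it coordinates}. An automorphism is {\it tame} if it is a product of automorphisms that send one $x_i$ to $\lambda x_i+h$, where $\lambda\in K^*$ and $h$ does not involve $x_i$, and fix the other generators.

Shpilrain \cite{Sh} proved that an endomorphism of the free group of rank 2 preserving a nontrivial automorphic orbit is an automorphism (see also \cite{Iv}), and Lee \cite{Lee} extended this to every rank. Gong and Yu \cite[Conjecture 2]{GY} conjectured the same statement for nonconstant elements of $P_n$ and $A_n$. Its special case $u=x_1\in P_n$ is an earlier question of van den Essen and Shpilrain \cite{ES}.

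In rank 2, the conjecture was proved by Yu \cite{Yu} for ${\mathbb C}[x,y]$, by Gong and Yu \cite{GY} for both algebras in characteristic 0, and by Li and Yu \cite{LY1} for $A_2$ in positive characteristic. The question on coordinates was answered in \cite{ES} for $n=2$, and by Jelonek \cite{Je} for all $n$ when $K$ is algebraically closed of characteristic 0. For other fields of characteristic 0, Li and Yu \cite{LY2} showed that a coordinate-preserving endomorphism of $P_n$ has nonzero constant Jacobian. To our knowledge, nothing more general was known for $n\ge3$.

We remove the restrictions on the rank, the field and the orbit. Moreover, only tame images of $u$ have to be tested.

\head{Theorem 1.1.} Let $K$ be any field, $n\ge2$, and $u\in P_n\setminus K$. If $\phi$ is an endomorphism of $P_n$ such that $\phi(\alpha(u))\in O(u)$ for every tame automorphism $\alpha$, then $\phi$ is an automorphism.

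\head{Theorem 1.2.} The same holds for $A_n$, $n\ge3$, over any field.

\medskip
Together with the known case of $A_2$ and the obvious case $n=1$, these theorems prove the conjecture of Gong and Yu. Taking $u=x_1$ gives:

\head{Corollary 1.3.} Over any field, an endomorphism of $P_n$ ($n\ge2$) or $A_n$ ($n\ge3$) that takes every tame image of $x_1$ to a coordinate is an automorphism.

\medskip
Affine automorphisms $\alpha$ would not be enough; see Example 3.1.

Two ideas of \cite{Sh} underlie the proofs. The first is {\it blocking}: one finds a feature that no element of $O(u)$ has, and applies elementary automorphisms to $u$ until the feature appears in the image under $\phi$. The second, from \cite[Proposition 1.6]{Sh}, is to compare the ideal generated by the derivatives of an element with its image by means of the chain rule. We use the second idea to exclude inseparable maps, and the first to prove Proposition 1.4 below.

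Let $V=\Mat_m^{\,n}$ be the affine space of $n$-tuples of $m\times m$ matrices, with $m=1$ in the case of $P_n$. An endomorphism $\psi$ induces the polynomial map $\psi^*=(\psi(x_1),\dots,\psi(x_n))$ of $V$, and $\psi(v)=v\circ\psi^*$ as matrix-valued functions. Thus the hypersurfaces $\{\det v=0\}$, $v\in O(u)$, are all isomorphic. We show that if $\phi^*$ is not injective, then for a random tame $\alpha$ the hypersurface $\{\det\phi(\alpha(u))=0\}$ often has the wrong number of points over a suitable finite field.

\head{Proposition 1.4.} Let $\phi$ be an endomorphism and $u$ an element of $P_n$, with $n\ge2$ and $m=1$, or of $A_n$, with $n\ge3$ and $m\ge3$. Assume that $\det u$ and $\det\phi(x_1)$ are nonconstant on $V(\bar K)$. If $m>1$, assume also that the values of $\phi(x_1)$ and $\phi(x_2)$ at some point generate the algebra $\Mat_m(\bar K)$. If the hypersurface $\{\det\phi(\alpha(u))=0\}$ is $K$-isomorphic to $\{\det u=0\}$ for every tame $\alpha$, then $\phi^*$ is injective on $V(\bar K)$.

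\medskip
In characteristic 0 this gives more than Theorem 1.1, since the embedding of the hypersurface plays no role:

\head{Corollary 1.5.} Let $K$ have characteristic 0, $n\ge2$ and $u\in P_n\setminus K$. If $\phi$ is an endomorphism of $P_n$ such that $P_n/(\phi(\alpha(u)))\cong P_n/(u)$ as $K$-algebras for every tame $\alpha$, then $\phi$ is an automorphism.

\medskip
For $A_n$ we also need the following statement. Over $\mathbb C$ it is Augat's free Grothendieck theorem \cite{Au}, which builds on work of Pascoe \cite{Pa}. We include a short proof that works in any characteristic.

\head{Proposition 1.6.} If $\phi$ is an endomorphism of $A_n$ and $\phi^*$ is injective on $\Mat_m(\bar K)^n$ for every $m$, then $\phi$ is an automorphism.

\medskip
Several ingredients have precedents. Multiple transitivity of tame automorphisms was studied by Reichstein \cite{Re} for tuples of matrices, and by Maubach and Rauf \cite{MR} and Caprace and Kassabov \cite{CK} for points over finite fields. Lemma 2.4 is a quantitative statement of this type. Computing moments of point counts over a family with an interpolation property is a method used systematically by Katz \cite{Ka}. A connection between coordinates and permutation polynomials appears in \cite{GY2}.

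\sect{2. Preliminaries}

Throughout, either $m=1$ and $n\ge2$, or $m\ge3$ and $n\ge3$, except where Proposition 1.6 is concerned. Put $N=\dim V=nm^2$. For $y\in V$, let $y^{(i)}$ be the tuple obtained by deleting $y_i$. Two tuples are {\it similar} if they are simultaneously conjugate. A tuple {\it generates} if it generates the full matrix algebra over an algebraic closure of the ground field. For $m=1$ every tuple generates.

For a finite field $k$ with $q$ elements, $k_e$ is its extension of degree $e$, and $\Fr$ is the $q$-th power map. We use the following standard results.

\smallskip\noindent
{\it Schwartz--Zippel.} A nonzero polynomial of degree $d$ in $\nu$ variables over $\bar k$ vanishes on at most a proportion $d/q$ of $k^\nu$.

\smallskip\noindent
{\it Lang--Weil} \cite{LW}. Consider varieties over finite fields given by boundedly many equations and inequations of bounded degree in boundedly many variables. Such a variety of dimension $d$ has $O(Q^d)$ points over a field with $Q$ elements, and $Q^d+O(Q^{d-1/2})$ points if it is geometrically irreducible. It has boundedly many geometric components. So if it is defined over $k$, these are defined over $k_M$ whenever $M$ is divisible by a suitable fixed integer.

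\smallskip\noindent
{\it Sizes of fibres} \cite{CDM}. For such varieties in $N$-space there is a constant $C$ such that the number of points over a field with $Q$ elements is either 0 or lies in $[Q^d/C,\,CQ^d]$ for some integer $0\le d\le N$.

\smallskip\noindent
{\it Matrix identities} \cite{Ro}. The standard polynomial $\mathrm{St}_{2m}$ vanishes on $\Mat_m$, and $\Mat_m$ has no identity of degree less than $2m$ over an infinite field. The algebra of generic $m\times m$ matrices is a domain. Its central quotient $UD_m$ is a division algebra of dimension $m^2$ over its centre, and it spans the full matrix algebra over the field of rational functions in the entries.

\head{Lemma 2.1.} Over an algebraically closed field:

\noindent{\bf (a)} If $m>1$ and $w$ is a nonscalar matrix, there is a nonzero polynomial in the entries of $z$, of degree bounded in terms of $m$, off whose zeros the pair $(w,z)$ generates.

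\noindent{\bf (b)} If $m\ge3$, the nongenerating pairs have codimension at least 2.

\noindent{\bf (c)} If $w\ne0$, then $\det(z+w)-\det z$ is a nonzero polynomial in $z$.

\head{Proof.} By Burnside's theorem, a tuple generates if and only if it has no proper nonzero invariant subspace.

(a) No nonempty proper subset of a general basis spans a $w$-invariant subspace. So $(w,z)$ generates if $z$ is diagonal in such a basis with distinct eigenvalues. A pair generates exactly when the words of length at most $m^2$ span $\Mat_m$. This is the nonvanishing of one of finitely many minors.

(b) The pairs with an invariant subspace of dimension $j$ have codimension at least $j(m-j)\ge m-1$.

(c) Multiplying on both sides by invertible matrices, assume $w=\mathrm{diag}(I,0)$, and take $z=\mathrm{diag}(0,I)$. \done

\head{Lemma 2.2.} For each $s$ there is a finite set $\mathcal H$ of polynomials in $n-1$ variables (noncommuting if $m>1$) with integer coefficients such that, over any algebraically closed field $L$:

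\noindent{\bf (a)} all elements of $\mathcal H$ vanish at every nongenerating tuple;

\noindent{\bf (b)} evaluation at any $t\le s$ pairwise nonsimilar generating tuples maps the $L$-span of $\mathcal H$ onto $\Mat_m(L)^t$.

\head{Proof.} The tuples in (b) define pairwise nonisomorphic simple modules. So the free algebra maps onto $\Mat_m(L)^t$, and the words of length at most $sm^2$ span the image. For $m=1$, take these words.

For $m>1$, take all products $w_1Sw_2S'w_3$, where the $w_j$ are such words and $S,S'$ are values of $\mathrm{St}_{2m-2}$ on such words. The values of $\mathrm{St}_{2m-2}$ generate the unit ideal of $\Mat_m(L)^t$, which gives (b). A nongenerating tuple is block triangular with two diagonal blocks of size less than $m$. Both $S$ and $S'$ vanish on these blocks, which gives (a). \done

\medskip
Now take a finite field $k$ and a positive integer $M$, and put $Q=q^M$. We work in two regimes, which will serve for infinite and finite $K$ respectively. In each we define a finite $k$-space $H_i$ of polynomials not involving $x_i$.

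\smallskip\noindent
{\bf (I)} $M$ is fixed and $q\to\infty$. Put $\eta=1/q$. Direction $i$ is {\it free} at $y\in V(k_M)$ if $y^{(i)}$ generates. The space $H_i$ is the $k$-span of $\mathcal H$, with $s=4M$, in the variables other than $x_i$.

\smallskip\noindent
{\bf (II)} $k$ is fixed and $M\to\infty$. Put $\eta=Q^{-1/2}$. Direction $i$ is {\it free} at $y\in V(k_M)$ if $y^{(i)}$ generates $\Mat_m(k_M)$ as a $k$-algebra. The space $H_i$ consists of the polynomials over $k$, not involving $x_i$, that vanish wherever $i$ is not free. They are taken modulo those vanishing on all of $V(k_M)$.

\smallskip
If a tuple over $k_M$ generates and its $M$ Galois conjugates are pairwise nonsimilar, then it generates $\Mat_m(k_M)$ as a $k$-algebra. This follows by tensoring with $\bar k$, as in Lemma 2.2.

A {\it move in direction $i$} replaces $y_i$ by $y_i+h(y^{(i)})$, where $h\in H_i$. It is induced by a tame automorphism over $k$, and it fixes $y$ unless $i$ is free at $y$. Call $y$ {\it live} if some direction is free at $y$. Moves fix the points that are not live, and they commute with the action of $\Gamma=\PGL_m(k_M)\rtimes\mathrm{Gal}(k_M/k)$.

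A {\it place} is a $\Gamma$-orbit of live points. Its {\it degree} is the number $e$ of similarity classes that it contains, so $e\mid M$. The group $\PGL_m$ acts freely on generating tuples. By Lang's theorem, a place of degree $e$ therefore has $e|\PGL_m(k_M)|$ points, and $e|\PGL_m(k_e)|$ of them lie in $V(k_e)$. Let $\Omega_e$ be the set of places of degree $e$. Moves permute each $\Omega_e$. In regime (II) all places have degree $M$.

\head{Lemma 2.3.} Make a move in direction $i$, with $h$ uniformly distributed in $H_i$.

\noindent{\bf (a)} Let $i$ be free at $y^1,\dots,y^t$, where $t\le4$, $y^a\in V(k_{e_a})$ and $e_a\mid M$. If the $e_1+\dots+e_t$ Galois conjugates of the tuples $(y^a)^{(i)}$ are pairwise nonsimilar, then the new $i$-th coordinates are uniformly distributed in $\prod_a\Mat_m(k_{e_a})$.

\noindent{\bf (b)} Let $m>1$, let $i$ be free at $y$, and let $w$ be a nonscalar matrix. Then $w$ and the new $i$-th coordinate of $y$ generate, except with probability $O(\eta)$.

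\noindent{\bf (c)} Let $i$ be free at nonsimilar points $y,y'$. Then their new $i$-th coordinates $z,z'$ have different determinants, except with probability $O(\eta)$.

\noindent The implied constants depend only on $m$.

\head{Proof.} (a) We need the evaluation map $H_i\to\prod_a\Mat_m(k_{e_a})$ to be onto. In regime (I), tensor with $\bar k$ and use Lemma 2.2. In regime (II), the kernels of the $t$ evaluations are distinct maximal ideals, since $\Gamma$ is the group of $k$-automorphisms of $\Mat_m(k_M)$. None of them contains the kernel of a nonsurjective evaluation, whose image is smaller. The Chinese remainder theorem applies.

(b) Use Lemma 2.1(a) and Schwartz--Zippel. In regime (I), apply the latter to the coefficients of $h$, using Lemma 2.2(b). In regime (II), apply it to the new coordinate, which is uniform in $\Mat_m(k_M)$.

(c) Consider regime (I), and let the coefficients of $h$ range over $\bar k$. If $y^{(i)}$ and $y'^{(i)}$ are nonsimilar, then $(z,z')$ is arbitrary. Otherwise we may assume $y^{(i)}=y'^{(i)}$. Then $z$ is arbitrary and $z'=z+w$ with a fixed $w\ne0$. In both cases $\det z'-\det z$ is a nonzero polynomial of degree at most $m$ in the coefficients of $h$, and Schwartz--Zippel applies.

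In regime (II), if $y^{(i)}$ and $y'^{(i)}$ are in different $\Gamma$-orbits, then $z,z'$ are independent and uniform. Otherwise, after a similarity and possibly an exchange of $y$ and $y'$, we have $y'^{(i)}=\Fr^j(y^{(i)})$ with $0\le j\le M/2$. Then $z$ is uniform and $z'=\Fr^j(z)+w$, where $w$ is fixed and is nonzero if $j=0$. The polynomial $\det(\Fr^j(z)+w)-\det z$ has degree at most $mq^j\le mQ^{1/2}$. It is nonzero, by Lemma 2.1(c) if $j=0$ and by comparing degrees if $j>0$. Apply Schwartz--Zippel over $k_M$. \done

\medskip
A {\it round} consists of independent random moves in directions $1,\dots,n$. The next lemma is the main technical tool.

\head{Lemma 2.4.} Take $t\le4$ distinct places, of degrees $e_1,\dots,e_t$. After $5r$ rounds, the distribution of their images is within $(CM^2\eta)^r$, in total variation, of the uniform distribution on $t$-tuples of distinct places of these degrees. Here $C$ depends only on $m$ and $n$.

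\head{Proof.} The uniform distribution is preserved by moves. By the usual contraction estimate for Markov chains, it suffices to get the bound $O(M^2\eta)$ for five rounds, from every starting tuple.

Choose representatives $y^a\in V(k_{e_a})$, and let $\Sigma$ be the set of all their Galois conjugates. It consists of at most $4M$ points, which are pairwise nonsimilar and remain so under moves. Discard the event that, at one of the $5n$ moves, conclusion (c) of Lemma 2.3 fails for two points of $\Sigma$, or conclusion (b) fails for a point of $\Sigma$ with $w$ one of its other nonscalar coordinates. This event has probability $O(M^2\eta)$.

Call the $j$-th coordinate of $y\in\Sigma$ {\it renewed} once a move in direction $j$ has been made while $j$ was free at $y$. The determinant of a renewed coordinate differs from the corresponding determinants at the other Galois conjugates of $y$. If $m>1$, a renewed coordinate is nonscalar and generates together with each other nonscalar coordinate. Consequently, in either regime, direction $i$ is free at $y$ whenever $y^{(i)}$ contains a renewed coordinate and, if $m>1$, one more nonscalar coordinate.

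Since $y$ is live, one of its coordinates is renewed in the first round. If $m>1$, a live point has at least two nonscalar coordinates, and $n\ge3$. So in all cases at least two coordinates are renewed by the end of the second round, and all are renewed by the end of the third. From then on, every direction is free at every point of $\Sigma$.

From the end of the fourth round on, for each $j$, the determinants of the $j$-th coordinates are pairwise distinct on $\Sigma$. Hence Lemma 2.3(a) applies to each move of the fifth round. The final tuple $(y^a)$ is therefore within $O(M^2\eta)$ of the uniform distribution on $\prod_aV(k_{e_a})$.

This tuple always represents distinct places of degrees $e_a$. So it is also within $O(M^2\eta)$ of the uniform distribution on the set of all such representing tuples. Each tuple of places has the same number of representatives, and the lemma follows. \done

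\head{Lemma 2.5.} Let $\Omega_e$ be finitely many disjoint finite sets, and let $g$ be a function on their union with values in $[0,T]$. Choose, independently and uniformly, a subset of each $\Omega_e$ of a prescribed size $s_e\le|\Omega_e|/2$. Let $X$ be the sum of $g$ over the chosen elements, $\sigma^2$ the variance of $X$, and $\mu_e$ the variance of $g$ on $\Omega_e$. Then $\sigma^2\ge\frac12\sum_es_e\mu_e$. If $\sigma>0$, then for every real $v$,
$$\E(X-v)^4\le(120+16T^2/\sigma^2)\,\big(\E(X-v)^2\big)^2 .$$

\head{Proof.} The contribution $X_e$ of $\Omega_e$ has variance
$$\sigma_e^2=s_e\mu_e(|\Omega_e|-s_e)/(|\Omega_e|-1)\ge s_e\mu_e/2.$$
By Hoeffding's theorem \cite[Theorem 4]{Ho}, the expectation of a convex function of a sample sum is no larger without replacement than with replacement. Hence
$$\E(X_e-\E X_e)^4\le T^2s_e\mu_e+3(s_e\mu_e)^2\le2T^2\sigma_e^2+12\sigma_e^4 .$$
By independence, $\E(X-\E X)^4\le2T^2\sigma^2+15\sigma^4$. Now use $(a+b)^4\le8(a^4+b^4)$ and $\E(X-v)^2=\sigma^2+(\E X-v)^2$. \done

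\medskip
The last lemma passes from an infinite field to finite ones. Some care is needed, because we have no control over the coefficients of the isomorphisms in its hypothesis.

\head{Lemma 2.6.} Let $K$ be infinite, $R\subset K$ a finitely generated subring, and $Y$ an affine scheme of finite type over $R$. There is a positive integer $M_0$ with the following property. Let $\mathcal X\to{\mathbb A}^\nu_R$ be an affine family of finite type such that $\mathcal X_t\cong Y_K$ for all $t\in K^\nu$. Then there is a sequence of homomorphisms $R\to k$ to finite fields, with $q\to\infty$, such that for all but a proportion $O(1/q)$ of the points $t\in k^\nu$,
$$|\mathcal X_t(k_M)|=|Y(k_M)|\quad\text{whenever }M_0\mid M.$$

\head{Proof.} Fix a prime $\ell\ne\mathrm{char}\,K$ and put $B=\sum_i\dim H^i_c(Y_{\bar K},{\mathbb Q}_\ell)$. Let $M_0$ be a common multiple of the orders of all roots of unity of degree at most $4B^2$ over $\mathbb Q$. We use constructibility and base change for compactly supported $\ell$-adic cohomology, and the trace formula \cite{De}.

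We first find fields $k$ such that, for all but a proportion $O(1/q)$ of $t\in k^\nu$, the following holds:

\smallskip\noindent
$(*)$ the total cohomology of $Y_{\bar k}$ has dimension $B$, and some power $\Fr^j$, $j\ge1$, has the same eigenvalues, with multiplicities, on $H^i_c$ of $(\mathcal X_t)_{\bar k}$ and of $Y_{\bar k}$, for all $i$.

\smallskip
If $K$ is algebraic over a finite field, let $k$ run over the finite subfields containing $R$. Then $\mathcal X_t$ and $Y$ are isomorphic over a finite extension of $k$, so $(*)$ holds for every $t$.

Otherwise, enlarge $R$ inside $K$ so that it is infinite and normal, $\ell$ is invertible, and the cohomology sheaves of $Y$ are lisse on $\mathrm{Spec}\,R$. The cohomology sheaves of $\mathcal X$ are lisse on an open set $\{\Theta\ne0\}$, where $0\ne\Theta\in R[t_1,\dots,t_\nu]$. Invert a nonzero coefficient of $\Theta$. Let $k=R/\mathfrak m$ run over residue fields of increasing size. The condition $\Theta(t)\ne0$ excludes a proportion $O(1/q)$ of $k^\nu$.

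Lift any remaining $t$ to $\tilde t\in R^\nu$. The cohomology sheaves of $\mathcal X_{\tilde t}$ and $Y$ are lisse on $W=\mathrm{Spec}\,R[1/\Theta(\tilde t)]$, which contains $\mathfrak m$. The two schemes are isomorphic over $K$, hence over a finite extension of the fraction field of $R$. Since $W$ is normal, the absolute Galois group of this fraction field maps onto $\pi_1(W)$. So the two representations of $\pi_1(W)$ become isomorphic on an open subgroup. That subgroup contains a power of the Frobenius element at $\mathfrak m$, which proves $(*)$.

Now assume $(*)$. The trace formula gives
$$|\mathcal X_t(k_e)|-|Y(k_e)|=\sum_\lambda n_\lambda\lambda^e\qquad(e\ge1),$$
with at most $2B$ distinct $\lambda\ne0$ and nonzero integers $n_\lambda$. The left side is rational, so the minimal recurrence of this sequence has rational coefficients. Thus each $\lambda$ has degree at most $2B$ over $\mathbb Q$. By $(*)$, the $n_\lambda$ sum to zero over each class of $\lambda$'s having the same $j$-th power. Within a class, the ratios are roots of unity of degree at most $4B^2$. So $\lambda^M$ is constant on each class when $M_0\mid M$, and the sum vanishes for $e=M$. \done

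\sect{3. Proofs}

We begin by deducing the two theorems from Propositions 1.4 and 1.6. The proofs of these propositions do not use the theorems.

\head{Proof of Theorem 1.1.} We first reduce to the case where some partial derivative of $u$ is nonzero. If all of them vanish, then $K$ has characteristic $p>0$, and $u$ can be written uniquely as $\sum_jc_ju_j^p$, where $(c_j)$ is a basis of $K$ over $K^p$ and $u_j\in P_n$. By uniqueness, $\phi(\alpha(u))=\beta(u)$ implies $\phi(\alpha(u_j))=\beta(u_j)$ for all $j$. Replace $u$ by a nonconstant $u_j$, which has smaller degree, and repeat.

Since $\phi(u)$ is nonconstant, we may number the variables so that $\phi(x_1)$ is nonconstant. By Proposition 1.4, $F=\phi^*$ is injective on $\bar K^n$. By the Ax--Grothendieck theorem it is bijective. If the Jacobian determinant of $F$ is not identically zero, then $F$ is separable, hence birational. It is then an isomorphism by Zariski's main theorem, and we are done.

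Suppose the Jacobian determinant is zero. Then $\xi\cdot(\partial F_i/\partial x_j)=0$ for some nonzero row $\xi$ of polynomials over $K$. Renumbering again, assume $\xi_n\ne0$. Replacing $u$ by its image under a permutation of the variables, assume also $\partial_nu\ne0$. Choose $a\in\bar K^n$, with $y=F(a)$, such that
$$\xi_n(a)\ne0,\qquad\partial_nu(y)\ne0,\qquad K(a)=K(y_1)\text{ is separable over }K.$$
As $F$ is dominant, a general point of $K^n$ will do if $K$ is infinite. If $K$ is finite, most points over a large extension will do.

Put $y'=(y_1,\dots,y_{n-1})$. This point has $[K(a):K]$ distinct conjugates. Interpolation at these conjugates gives $h\in K[x_1,\dots,x_{n-1}]$ with
$$h(y')=0,\qquad\partial_jh(y')=\frac{\xi_j(a)}{\xi_n(a)}-\frac{\partial_ju(y)}{\partial_nu(y)}\quad(j<n).$$
Let $\alpha$ send $x_n$ to $x_n+h$ and fix the other variables. Then $\alpha^*(y)=y$, and the gradient of $\alpha(u)$ at $y$ is a multiple of $\xi(a)$. So the gradient of $\phi(\alpha(u))$ vanishes at $a$.

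Write $\phi(\alpha(u))=\beta(u)$ with $\beta$ an automorphism, and put $G=\alpha^*\circ F\circ(\beta^*)^{-1}$. Then $G$ is bijective and $u\circ G=u$. Let $Z$ be the zero set of the ideal generated by the derivatives of $u$. The chain rule gives $G^{-1}(Z)\subseteq Z$. The inclusion is strict, because $\beta^*(a)\in Z$ whereas $G(\beta^*(a))=y\notin Z$. Since $G$ is surjective, we obtain an infinite strictly descending chain of closed sets
$$Z\supsetneq G^{-1}(Z)\supsetneq G^{-2}(Z)\supsetneq\cdots,$$
which is impossible. \done

\head{Proof of Theorem 1.2.} Suppose first that all $\phi(x_i)$ commute. Then $\phi$ factors through $P_n$. Since $\phi(u)$ is nonconstant, so is the image of $u$ in $P_n$. Tame automorphisms of $P_n$ lift to tame automorphisms of $A_n$. So, by Theorem 1.1, $\phi$ induces an automorphism of $P_n$. In particular, $\phi(x_1)$ and $\phi(x_2)$ are algebraically independent. This contradicts Bergman's theorem \cite{Be} that the centralizer of a nonconstant element of $A_n$ is a polynomial ring in one variable.

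We may therefore assume $[\phi(x_1),\phi(x_2)]\ne0$. Let $m\ge3$ be a prime exceeding the degrees of this commutator, of $u$ and of $\phi(x_1)$. The leading forms of $u$ and $\phi(x_1)$ are nonzero in $UD_m$, so they have nonzero determinants. Hence $\det u$ and $\det\phi(x_1)$ are nonconstant.

The elements $\phi(x_1),\phi(x_2)$ generate, over the centre of $UD_m$, a noncommutative division subalgebra. Its dimension divides $m^2$. It is not 1 or $m$, because a division algebra of prime dimension over a field is commutative. So this subalgebra is $UD_m$, and the values of $\phi(x_1),\phi(x_2)$ at a general point generate.

By Proposition 1.4, $\phi^*$ is injective on $\Mat_m(\bar K)^n$ for all large primes $m$. Adding zero blocks shows that it is injective for every $m$. Proposition 1.6 completes the proof. \done

\head{Corollary 1.3} is the case $u=x_1$ of the two theorems.

\head{Example 3.1.} Let $K=\mathbb R$ and $\phi^*=(x_1,\ x_2+x_1x_3,\ x_3-x_1x_2)$. The Jacobian determinant is $1+x_1^2$, so $\phi$ is not an automorphism of $P_3$. However,
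$$\phi(ax_1+bx_2+cx_3)=ax_1+(b-cx_1)x_2+(c+bx_1)x_3$$
is a coordinate whenever $(a,b,c)\ne0$. Indeed, if $(b,c)\ne0$, the coefficients of $x_2$ and $x_3$ generate the unit ideal of ${\mathbb R}[x_1]$. Thus ``tame'' cannot be replaced by ``affine'' in Theorem 1.1. Examples of this kind go back to \cite{MYZ}.

\head{Proof of Proposition 1.4.} Suppose that $F=\phi^*$ is not injective on $V(\bar K)$.

\smallskip\noindent
{\it Step 1. Reduction to finite fields.} Choose a nonzero polynomial $b_0\in K[V]$ such that all fibres of $F$ over $\{b_0\ne0\}$ have the same finite number $\delta$ of geometric points. Here $\delta=0$ if $F$ is not dominant, and otherwise $\delta$ is the separable degree of $F$.

If $\delta=1$, the function field extension is purely inseparable. So each of the $N$ affine coordinates $\tau$ on $V$ satisfies
$$(b\circ F)\,\tau^{\pi}=a\circ F$$
for some coprime $a,b\in K[V]$ and some power $\pi$ of the characteristic exponent. If every such $b$ were constant, $F$ would be injective. Fix one relation with $b$ nonconstant. Then the image of $F$ misses the set $\{b=0,\ a\ne0\}$.

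By spreading out, choose a finitely generated subring $R\subset K$ containing all coefficients involved, such that the following facts persist under every homomorphism $R\to k$ to a finite field:
\begin{itemize}
\item $\det u$ and $\det F_1$ are nonconstant, and $(F_1,F_2)$ generates at some point if $m>1$;
\item $b_0\ne0$, and the fibres over $\{b_0\ne0\}$ have $\delta$ geometric points;
\item if $\delta=1$, then $b$ is nonconstant, $\dim\{a=b=0\}\le N-2$, and the displayed relation holds.
\end{itemize}
If $K$ is finite, take $R=k=K$. For $y\in V(k_M)$ put
$$f(y)=|\{x\in V(k_M):F(x)=y\}|.$$
This function is $\Gamma$-invariant. Let $S$ be the set of places on which $\det u=0$, and put $\rho_e=|S\cap\Omega_e|/|\Omega_e|$.

\smallskip\noindent
{\it Step 2. Three estimates.} There are constants $c,C>0$ and an integer $M_1$, independent of $k$ and $M$, such that the following hold in either regime when $M_1\mid M$ and $Q$ is large:

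\smallskip
(1) at least $cQ/M$ places of degree $M$ have $f>0$;

(2) at least $cQ/M$ places of degree $M$ have $f=0$;

(3) $c/Q\le\rho_M\le C/Q$.

\smallskip
Call $y\in V(k_M)$ {\it full} if, for some $i$, we have $k(\det y_i)=k_M$ and, when $m>1$, $y_i$ generates together with some other coordinate. In either regime a full point lies in a place of degree $M$.

At most $2Q^{1/2}$ elements of $k_M$ fail to generate it over $k$. So $V(k_M)$ has $O(Q^{N-1/2})$ points that are not full. Now let $Z$ be a geometrically irreducible hypersurface over $k_M$ of bounded degree. At least one of $\det y_1,\det y_2$ is nonconstant on $Z$, and its level sets on $Z$ have $O(Q^{N-2})$ points. With Lemma 2.1(b), this shows that $Z(k_M)$ has $O(Q^{N-3/2})$ points that are not full. Hence $Z$ has $(1+o(1))Q^{N-1}$ full points. We take $M_1$ so that the geometric components of the varieties considered below are defined over $k_M$.

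Applying this to a component of $\{\det u=0\}$ gives (3), since all places of degree $M$ have the same size.

For (1), the same count shows that $F(x)$ is full for all but $O(Q^{N-1/2})$ points $x$. The function $\det F_1$ takes each value $O(Q^{N-1})$ times. So it takes at least $cQ$ values on the points $x$ with $F(x)$ full. One place accounts for at most $M$ of these values.

For (2), note that a place has at most $MQ^{m^2-1}$ points and that $N-m^2\ge1$. It therefore suffices to find $cQ^{N-1}$ full points with $f=0$. If $\delta=0$, use the points with $b_0\ne0$. If $\delta=1$, use the points with $a\ne0$ on a component of $\{b=0\}$. Let $\delta\ge2$. The pairs $x\ne x'$ with $F(x)=F(x')\in\{b_0\ne0\}$ form a variety of dimension $N$, which has at least $Q^N/2$ points over $k_M$. So at least $Q^N/(2\delta^2)$ points have $f\ge2$. The average of $f$ over $V(k_M)$ is 1, so at least as many points have $f=0$, and almost all of these are full.

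\smallskip\noindent
{\it Step 3. The number of zeros.} Let $\alpha^*$ be the composition of $5r$ random rounds. The number of zeros of $\det\phi(\alpha(u))=\det u\circ\alpha^*\circ F$ in $V(k_M)$ equals
$$c_0+|\PGL_m(k_M)|\cdot X,\qquad X=\sum_{\omega:\ \alpha^*\omega\in S}\deg(\omega)f(\omega).$$
Here $c_0$ is the contribution of the points that are not live, and it does not depend on $\alpha$. Note that $0\le X\le Q^N$.

In the {\it model}, the set $\{\omega:\alpha^*\omega\in S\}$ is replaced by a union of independent uniform subsets of the $\Omega_e$, of sizes $\rho_e|\Omega_e|$. By Lemma 2.4, the probability that at most four given places all belong to the set differs from its value in the model by at most $\varepsilon=(CM^2\eta)^r$. Expand the powers in terms of indicator functions. For $0\le v\le Q^N$ and $j\le4$, we find that
$$\E(X-v)^j\ \text{ differs from its value in the model by }\ O(Q^{4N}\varepsilon).\eqno(4)$$
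The same is true if some of the weights $\deg(\omega)f(\omega)$ are replaced by 0.

\smallskip\noindent
{\it Step 4. The case of finite $K$.} Use regime (II), with $M$ a fixed large multiple of $M_1$. Then $\varepsilon\to0$ as $r\to\infty$. By (1)--(3) and Lemma 2.5, the variance of $X$ in the model is positive. By (4), $X$ is nonconstant for large $r$. But every $\alpha$ involved is a tame automorphism over $K$. By hypothesis the number of zeros does not depend on $\alpha$, a contradiction.

\smallskip\noindent
{\it Step 5. The case of infinite $K$.} Let $M_0$ be given by Lemma 2.6 for $Y=\{\det u=0\}$. Use regime (I), with $M=M_0M_1$ and $r=4MN+1$. The error in (4) is then $O(1/q)$. From now on constants may depend on $M$.

The coefficients of the polynomials in $\mathcal H$ used in the $5r$ rounds parametrize a family $\alpha_t$, $t\in{\mathbb A}^\nu$, of tame automorphisms defined over $\mathbb Z$. Apply Lemma 2.6 to $\mathcal X_t=\{\det\phi(\alpha_t(u))=0\}$. Along the resulting sequence of fields $k$, there are numbers $v=v(k)\in[0,Q^N]$ such that
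$$\Prob(X\ne v)=O(1/q).\eqno(5)$$
We contradict this by a fourth moment estimate, after removing rare large values of $f$.

Every nonzero value of $f$ lies in one of the intervals $I_d=[Q^d/C,\,CQ^d]$, $0\le d\le N$. We take $C\ge\delta$, and the intervals are disjoint for large $q$. The points representing places of degree $e$ make up a proportion $1-o(1)$ of $V(k_e)$. The hypersurfaces $\{\det u=0\}$ and $\{b_0=0\}$ make up a proportion $o(1)$. Hence $\rho_e=o(1)$, and only a proportion $o(1)$ of $\Omega_e$ has $f>C$.

Put
$$w_{d,e}=\rho_e\cdot|\{\omega\in\Omega_e:f(\omega)\in I_d\}|.$$
Pass to a subsequence on which every $w_{d,e}$ has a limit in $[0,\infty]$. By (1) and (3), $\sum_dw_{d,M}$ is bounded away from 0. Let $d$ be the largest index for which some $w_{d,e}$ has a nonzero limit, and fix such an $e$. If $d=0$, we can and do take $e=M$.

Set $g(\omega)=\deg(\omega)f(\omega)$ if $f(\omega)\le CQ^d$, and $g(\omega)=0$ otherwise. Define $X'$ like $X$, using the weights $g$. Then $0\le g\le T=MCQ^d$, and by the choice of $d$,
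$$\Prob(X\ne X')\le\sum_{d'>d}\sum_{e'\mid M}w_{d',e'}+Q^N\varepsilon=o(1).\eqno(6)$$

Split $\Omega_e$ into the set $U$ of places with $f\in I_d$ and its complement $U'$. For large $q$, the values of $g$ on $U$ exceed those on $U'$ by at least $Q^d/(2C)$. The quantity $\rho_e|U|=w_{d,e}$ is bounded away from 0. So is $\rho_e|U'|$: for $d=0$ this follows from (2) and (3), and for $d\ge1$ from $|U'|\ge|U|$. The variance of $g$ on $\Omega_e$ satisfies
$$\mu_e\ge\frac{|U|\,|U'|}{|\Omega_e|^2}\Big(\frac{Q^d}{2C}\Big)^2\ge\frac{\min(|U|,|U'|)}{2|\Omega_e|}\Big(\frac{Q^d}{2C}\Big)^2 .$$
By Lemma 2.5, the variance of $X'$ in the model is at least $c'T^2$, for a constant $c'>0$. The same lemma then shows that, in the model, $\E(X'-v)^2$ is bounded away from 0 and $\E(X'-v)^4=O\big((\E(X'-v)^2)^2\big)$. By (4), both statements also hold for the actual distribution. The Cauchy--Schwarz inequality gives
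$$\Prob(X'\ne v)\ge\frac{\big(\E(X'-v)^2\big)^2}{\E(X'-v)^4}\ge c''>0 .$$
This contradicts (5) and (6). \done

\head{Proof of Corollary 1.5.} Some $\phi(x_i)$ is nonconstant, since $P_n/(\phi(u))$ has dimension $n-1$. By Proposition 1.4, $\phi^*$ is injective on $\bar K^n$. In characteristic 0 it is then an isomorphism, as in the proof of Theorem 1.1. \done

\head{Proof of Proposition 1.6.} We may assume that $K$ is algebraically closed. Let $\partial_j:A_n\to A_n\otimes A_n^{op}$ send a word $w$ to the sum of $w'\otimes w''$ over all factorizations $w=w'x_jw''$. By the theorem of Dicks and Lewin \cite{DL} and Schofield \cite{Sc}, $\phi$ is an automorphism if and only if $J=(\partial_j\phi(x_i))$ is invertible over $A_n\otimes A_n^{op}$. We identify this ring with $K\langle x\rangle\otimes K\langle y\rangle$.

For tuples of square matrices $X,Y$ and a tuple $Z$ of rectangular matrices,
$$\phi^*\begin{pmatrix}X&Z\\0&Y\end{pmatrix}=\begin{pmatrix}\phi^*(X)&J(X,Y)Z\\0&\phi^*(Y)\end{pmatrix},$$
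where $w'\otimes w''$ acts on $Z_j$ as $w'(X)Z_jw''(Y)$. As in \cite{Pa}, injectivity of $\phi^*$ shows that every evaluation $J(X,Y)$ is invertible. We need the following claim.

\smallskip\noindent
{\it Claim.} Let $\Lambda$ be $K$ or $K\langle y\rangle$. Let $L$ be a square matrix over $K\langle x\rangle\otimes\Lambda$ with $L|_{x=0}=I$, all of whose matrix evaluations are invertible. Then $L$ is invertible.

\smallskip
Granting the claim, apply it with $\Lambda=K$ to $J(0,0)^{-1}J(0,y)$, and then with $\Lambda=K\langle y\rangle$ to $J(0,y)^{-1}J$. It follows that $J$ is invertible.

To prove the claim, we use Higman's linearization. For a column $a$ and a row $b$, elementary operations turn $L\oplus1$ into
$\left(\begin{smallmatrix}L-ab&a\\-b&1\end{smallmatrix}\right)$.
Repeating this step to split the monomials of degree at least 2 in $x$, we may assume
$$L=I-\sum_ix_i\otimes C_i,\qquad C_i\in\Mat_s(\Lambda).$$
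It suffices to show that every product of $s$ of the matrices $C_i$ is zero.

First let $\Lambda=K$ (compare \cite{KV}). Suppose that a product $C_{i_1}\cdots C_{i_l}$ has an eigenvalue $\lambda\ne0$. Choose $l\times l$ matrices $X_i$ so that $\sum_iX_i\otimes C_i$ is the block cyclic matrix with blocks $\lambda^{-1}C_{i_1},C_{i_2},\dots,C_{i_l}$. This matrix has the eigenvalue 1, a contradiction. So all products of the $C_i$ are nilpotent. By Levitzki's theorem on nil semigroups of matrices, the $C_i$ are simultaneously strictly triangular, as required.

Now let $\Lambda=K\langle y\rangle$, and let $Y$ be a tuple of generic $m\times m$ matrices. For each pair of sizes, the determinant of the evaluation of $L$ is a polynomial with no zeros, hence a nonzero constant. So the evaluations remain invertible over all extensions of $K$. By the previous case, all sufficiently long products of the $C_i(Y)$ vanish.

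The $C_i(Y)$ are $s\times s$ matrices over the division algebra $UD_m$. The right subspaces of $UD_m^{\,s}$ spanned by the images of the products of length $j$ decrease strictly with $j$ until they reach 0. So the products of length $s$ already vanish. This holds for every $m$, and no nonzero element of $K\langle y\rangle$ is an identity of all matrix algebras. The claim follows. \done

\end{document}
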